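\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Exit}{\mathsf{Exit}}

\title{Progress Measures with Counters\\ for Energy Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an energy parity game, a player must satisfy a parity condition without exhausting a resource. In a mean-payoff parity game, it is enough that the resource does not decrease on average. We give one lifting algorithm for both kinds of games. For $n$ states, $m$ edges, largest weight $W$ and $o(\log n)$ priorities, it
(a)~solves energy parity games, including all minimum initial credits, in time $m\,n^{2+o(1)}W$;
(b)~solves mean-payoff parity games in time $m\,n^{1+o(1)}W$; and
(c)~computes all mean-payoff parity values in time $m\,n^{2+o(1)}W\log(nW)$.
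Up to subpolynomial and logarithmic factors, (b) and (c) match the value-iteration bounds for mean-payoff games with no parity condition. The algorithm rests on a progress measure whose conditions may be witnessed by different edges, so that it certifies strategies with memory. All our bounds are pseudo-polynomial.
\end{abstract}

\section{Introduction}

A controller for a battery-powered device has to behave correctly and must never run out of energy. Energy parity games, introduced by Chatterjee and Doyen~\cite{CD12}, are the basic model for synthesis under such specifications. Two players move a token on a graph with priorities on states and integer weights on edges. Player~1 wants the least priority seen infinitely often to be even, and the sum of the weights to stay above a fixed bound. Mean-payoff parity games~\cite{CHJ05} ask instead for a nonnegative long-run average.

Chatterjee and Doyen placed both problems in NP~$\cap$~coNP. They solved energy parity games with $d$ priorities in time $O(m\,d\,n^{d+2}W)$. For mean-payoff parity games, a bound of $O(m\,n^{d-1}W)$ was given in~\cite{CHS17}, a pseudo-quasi-polynomial algorithm in~\cite{DJL18}, and a quasi-polynomial one in~\cite{OAI26a}. Very recently, parity games and mean-payoff games were reported to be solvable in polynomial time~\cite{OAI26b,Fea26}. The explicit bounds derived for them in~\cite{Com26} have degree at least~$40$. For few priorities and moderate weights, pseudo-polynomial algorithms therefore still give the best guarantees.

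The result one would most like is a polynomial bound of small degree for binary weights and any number of priorities. \emph{We do not achieve this.} We improve the pseudo-polynomial bounds. Put
\[
\ell=\lfloor d/2\rfloor,\qquad \Lambda=\binom{\lfloor\log_2 n\rfloor+\ell+1}{\ell}.
\]
Then $\Lambda$ is polylogarithmic in $n$ for fixed $d$, it is $n^{o(1)}$ for $d=o(\log n)$, and it is polynomial for $d=O(\log n)$. Our contributions are the following.

\begin{enumerate}
\item \emph{Certificates.} We characterize the winning states of player~1 by a progress measure. A state is labeled by a node of an ordered tree and by counters attached to the ancestors of that node. Each counter has its own local condition, and different conditions may be witnessed by different edges. The counters evolve independently, so their ranges add up instead of multiplying.

\item \emph{Algorithm.} The least measure is computed by lifting. This gives the winning states and minimum initial credits of an energy parity game in time $O(d^2mn^2W\Lambda^2)$ and space $O(m+d^2n)$.

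\item \emph{Mean-payoff parity games.} With smaller counters, the same algorithm solves mean-payoff parity games in time $O(d^2mnW\Lambda)$, and computes their values in time $O(d^2mn^2W\Lambda\log(nW))$. The value-iteration bounds for plain mean-payoff games are $O(mnW)$~\cite{BCDGR11} and $O(mn^2W)$~\cite{CR17}.
\end{enumerate}

\smallskip\noindent\emph{Relation to earlier progress measures.}
We use the parity progress measures of Jurdzi\'nski~\cite{Jur00}, the succinct trees of Jurdzi\'nski and Lazi\'c~\cite{JL17}, and the energy measures of Brim et al.~\cite{BCDGR11}. Our completeness proof follows the recursion of~\cite{Zie98,CD12}. Running the fixpoints of one player along a fixed tree appears in~\cite{ANP21}.

The closest works are~\cite{DJL18,AFGLO21,Ohl21}, which also combine trees with energy counters, and we do not claim that combination. They certify the memoryless strategies of player~2, whose objective is a disjunction. Energy counters certify non-strict inequalities, while player~2 needs a strictly negative average; bridging this by rescaling the weights costs a factor~$n$. We certify the strategies of player~1, which avoids the rescaling and also gives initial credits. To our knowledge, the earlier pseudo-polynomial bounds for fixed $d\geq 3$ are larger than ours by at least a factor $n^{1-o(1)}$.

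\section{Definitions}

\noindent{\bf Games.}
A game $G$ has a set $Q=Q_1\uplus Q_2$ of $n$ states and a set $E$ of $m$ edges, with at least one edge leaving each state. It has priorities $p:Q\to\{0,\dots,d-1\}$ and weights $w:E\to\{-W,\dots,W\}$, where $d\ge2$ and $W\geq1$. Player~$i$ chooses the next edge at the states of $Q_i$. Plays and strategies are defined as usual. For a memoryless strategy $\pi$ of player~2, the graph $G_\pi$ keeps all edges of player~1 and the edges chosen by~$\pi$.

Player~1 can \emph{force} an edge with some property from $q$ if $q\in Q_1$ and some edge leaving $q$ has the property, or $q\in Q_2$ and all of them have it. Running times are for a unit-cost RAM with words of $O(\log(nW))$ bits.

\smallskip\noindent{\bf Energy parity objective.}
A play satisfies the parity condition if its least priority occurring infinitely often is even. It is winning with credit $c\in\mathbb N$ if, in addition, every prefix has weight at least $-c$. A state is \emph{winning} if, for some $c$, player~1 has a strategy all of whose outcomes from that state are winning with credit~$c$. The least such $c$ is the \emph{minimum initial credit}. A winning strategy visits only winning states.

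\smallskip\noindent{\bf Good cycles and good sets.}
A cycle is \emph{even} if its least priority is even. A simple cycle is \emph{good} if it has positive weight, or has weight $0$ and is even. A set of states is \emph{good} in a graph if it induces a strongly connected subgraph, its least priority is even, and it contains a good simple cycle.

\begin{proposition}[{\cite[Lemmas 1, 3, 5 and 6]{CD12}}]\label{prop:cd}
A state $q$ is winning if and only if, for every memoryless strategy $\pi$ of player~2, a good set is reachable from $q$ in $G_\pi$. The minimum initial credit of a winning state is at most $(n-1)W$.
\end{proposition}

One strategy $\pi$ serves for all losing states. To see this, order the losing states $q$, choose a strategy $\pi_q$ for each, and let $R_q$ be the set reachable from $q$ in $G_{\pi_q}$. At a losing state $r$, follow $\pi_q$ for the first $q$ with $r\in R_q$. This first $q$ never increases along an edge of $G_\pi$. It is therefore constant on a strongly connected set, which then cannot be good.

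\smallskip\noindent{\bf Winning pairs.}
For disjoint $Z,X\subseteq Q$, the game $G[Z,X]$ turns every state outside $Z$ into a sink with a self-loop of weight~$0$. The sink has priority $0$ if it lies in $X$, and priority $1$ otherwise. We call $(Z,X)$ a \emph{winning pair} if all states of $Z$ are winning in $G[Z,X]$. The next two facts follow by keeping the same strategy.
\begin{itemize}
\item[(P1)] If $(Z,X)$ is a winning pair and $Y\subseteq Z$, then so is $(Z\setminus Y,X\cup Y)$.
\item[(P2)] If $Y$ is the set of states of $Z$ that are winning in $G[Z,X]$, then $(Y,X)$ is a winning pair.
\end{itemize}

\section{Certificates for Energy Parity Games}\label{sec:cert}

We first describe the tree and the counters, and then combine them into measures.

\smallskip\noindent{\bf The tree.}
Let $s(0)$ be the empty sequence, and for $k\geq1$ let $s(k)$ be the concatenation $s(\lfloor k/2\rfloor),\,k,\,s(\lfloor k/2\rfloor)$. Every node $x$ of the ordered tree $T$ has a depth $\dep(x)$ and a \emph{capacity} $\capa(x)$. The root has depth $0$ and capacity $n$. A node of capacity $k$ and depth less than $\ell$ has children whose capacities form the sequence $s(k)$. Nodes of depth $\ell$ are leaves.

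We write $T_x$ for the subtree rooted at $x$, including $x$. Nodes are compared in preorder, so $T_x$ is an interval whose least element is~$x$.

\begin{lemma}[cf.~\cite{JL17}]\label{lem:tree}
(a) The capacities in $T_x$ sum to at most $\capa(x)\Lambda$. In particular, $\abs{T_x}\le\capa(x)\Lambda$.
(b) If $\dep(x)<\ell$ and $k_1,\dots,k_j$ are positive integers with sum at most $\capa(x)$, then $x$ has children $y_1<\dots<y_j$ with $\capa(y_t)\geq k_t$ for all~$t$.
\end{lemma}

\begin{proof}
Let $k=\capa(x)$ and $L=\lfloor\log_2k\rfloor$.

(a) For $0\le t\le L$, the sequence $s(k)$ has $2^t$ entries equal to $\lfloor k/2^t\rfloor$, and it has no other entries. By induction on $j$, the total capacity $j\geq1$ levels below $x$ is at most
\[
\sum_{t=0}^{L}k\binom{L-t+j-1}{j-1}=k\binom{L+j}{j}.
\]
The right-hand side is also a bound for $j=0$. Summing over $j\le\ell$ gives $k\binom{L+\ell+1}{\ell}\le k\Lambda$.

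(b) We use induction on $k$. If the sum is at most $k/2$, use the left copy of $s(\lfloor k/2\rfloor)$. Otherwise, give the middle child to the first index at which the partial sum exceeds $k/2$. The numbers on either side of that index sum to at most $\lfloor k/2\rfloor$, so they fit into the two copies.
\qed
\end{proof}

A \emph{position} for a state $q$ is a node of depth $\lceil p(q)/2\rceil$. Let $r$ and $r'$ be positions for $q$ and $q'$. The edge $(q,q')$ is \emph{progressive} for $r,r'$ if $r'<r$, or if $p(q)$ is even and $r'\in T_r$.

\begin{lemma}[cf.~\cite{Jur00}]\label{lem:parity}
(a) If positions are assigned to the states of a cycle so that all its edges are progressive, then the cycle is even.
(b) Let $H$ be a graph on at most $\capa(x)$ states, all of priority at least $2\dep(x)$, whose simple cycles are all even. Then its states have positions in $T_x$ for which every edge of $H$ is progressive.
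\end{lemma}

\begin{proof}
(a) Suppose the least priority is $2j-1$. All positions then have depth at least $j$. Their ancestors of depth $j$ never increase along the cycle, and they strictly decrease after a state of priority $2j-1$. This is impossible.

(b) Let $i=\dep(x)$; we use induction on $\ell-i$. Place the states of priority $2i$ at $x$, so that all edges leaving them will be progressive. If $i=\ell$, no state remains.

Otherwise, order the strongly connected components of the remaining graph so that edges between components go backwards. Assign children of $x$ to them by Lemma~\ref{lem:tree}(b). A component containing a state of priority $2i+1$ is a single state without a self-loop, and we place it at its child. Every other component is placed in the subtree of its child by induction. An edge that leaves a component leads to a position smaller than the child of that component, so it is progressive.
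\qed
\end{proof}

\noindent{\bf Counter systems.}
A \emph{counter system} gives a finite, nonempty, linearly ordered set $C_x(q)$ for every node $x$ and every state $q$ with $p(q)\geq2\dep(x)$. For every edge $(q,q')$ between two such states, it specifies when $c\in C_x(q)$ \emph{covers} $c'\in C_x(q')$. We require three properties.
\begin{itemize}
\item[(C1)] If $c$ covers $c'$, then $c$ covers every smaller element of $C_x(q')$.
\item[(C2)] If the states of a simple cycle carry counters at $x$ and each counter covers the next, then the cycle is good.
\item[(C3)] Let $(Z,X)$ be a winning pair with $\abs Z\le\capa(x)$ and all priorities in $Z$ at least $2\dep(x)$. Then there are counters $c(q)\in C_x(q)$ for $q\in Z$ with the following property. From every $q\in Z$, player~1 can force an edge $(q,q')$ such that $q'\in X$, or $q'\in Z$ and $c(q)$ covers $c(q')$.
\end{itemize}

Property (C3) will come from the next lemma. It is the good-for-energy lemma of~\cite[Lemma~4]{CD12}, with added control over the credit.

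\begin{lemma}\label{lem:gfe}
Let $(Z,X)$ be a winning pair, and let $f$ be the minimum initial credit in $G[Z,X]$. There is a set $H$ of edges within $Z$ such that:
(a) from every $q\in Z$, player~1 can force an edge that lies in $H$ or ends in $X$;
(b) every simple cycle of $H$ is good;
(c) every path of $H$ from $q$ has weight at least $-f(q)$.
\end{lemma}

\begin{proof}
The winning states of $G[Z,X]$ are those of $Z\cup X$. Call an edge $(q,q')$ between them \emph{safe} if $f(q)+w(q,q')\geq f(q')$, and \emph{tight} if equality holds. From every winning state, player~1 can force a safe edge.

Consider the parity game on $Z\cup X$ that keeps only safe edges, and in which player~1 wins as soon as a non-tight edge is taken. From a state $q$, let her follow a strategy of $G[Z,X]$ that wins with credit $f(q)$. While all edges are tight, the energy level equals $f$ of the current state, so the next edge is safe. If all edges are tight forever, the parity condition holds. Hence she wins this parity game from every state, and she does so with a single memoryless strategy~$\sigma$~\cite{EJ91}.

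Let $H$ consist of the edges within $Z$ that are consistent with $\sigma$. Then (a) holds. Summing the inequalities for safe edges gives (c), and shows that cycles of $H$ have nonnegative weight. A cycle of weight $0$ has only tight edges, so it is even because $\sigma$ is winning.
\qed
\end{proof}

For such a set $H$, let $e(q)$ be the largest value of $-w(\gamma)$ over the paths $\gamma$ of $H$ from $q$, including the empty path. As $H$ has no negative cycle,
\begin{equation}\label{eq:loss}
0\le e(q)\le(\abs Z-1)W,\qquad e(q)+w(q,q')\geq e(q')\quad\text{for }(q,q')\in H.
\end{equation}

\noindent{\bf Pair counters.}
Let $C_x(q)$ consist of the pairs $(e,r)$, where $e$ is an integer with $0\le e\le(\capa(x)-1)W$ and $r\in T_x$ is a position for $q$. Order these pairs lexicographically. Along an edge $(q,q')$, the pair $(e,r)$ covers $(e',r')$ if $e+w(q,q')>e'$, or if $e+w(q,q')=e'$ and the edge is progressive for $r,r'$.

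\begin{lemma}\label{lem:pair}
The pair counters form a counter system. In (C3), the first component of $c(q)$ can be chosen to be at most the minimum initial credit of $q$ in $G[Z,X]$.
\end{lemma}

\begin{proof}
Property (C1) holds because a progressive edge stays progressive when $r'$ decreases.

For (C2), summing the inequalities shows that the cycle has nonnegative weight. If its weight is $0$, all its edges are progressive, so it is even by Lemma~\ref{lem:parity}(a).

For (C3), take $H$ from Lemma~\ref{lem:gfe} and $e$ as in~\eqref{eq:loss}. Consider the edges of $H$ with $e(q)+w(q,q')=e(q')$. Simple cycles of these edges have weight $0$ and are good, so they are even. Lemma~\ref{lem:parity}(b) gives positions $r(q)\in T_x$ that make these edges progressive. Put $c(q)=(e(q),r(q))$. Then $c(q)$ covers $c(q')$ along every edge of $H$. The bound on $e(q)$ is Lemma~\ref{lem:gfe}(c).
\qed
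\end{proof}

\noindent{\bf Measures.}
Fix any counter system. A \emph{labeling} gives each state $q$ a value $\mu(q)$, which is either a position for $q$ or a symbol $\top$ larger than all nodes. The state is \emph{labeled} if $\mu(q)\neq\top$. For a node $x$, let
\begin{align*}
\In(x)&=\{q : \mu(q)\in T_x\text{ and }p(q)\geq2\dep(x)\},\\
\Exit(x)&=\{q : \mu(q)<x,\text{ or }\mu(q)=x\text{ and }p(q)\text{ is odd}\}.
\end{align*}
These two sets partition the states whose position is before or inside $T_x$. The labeling also gives a counter $c_x(q)\in C_x(q)$ for every $x$ with $q\in\In(x)$. Each state thus has at most $\ell+1$ counters.

A labeling is a \emph{measure} if every labeled state $q$ satisfies the following conditions.
\begin{itemize}
\item[(E$_x$)] If $q\in\In(x)$, then player~1 can force an edge $(q,q')$ such that $q'\in\Exit(x)$, or $q'\in\In(x)$ and $c_x(q)$ covers $c_x(q')$.
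\item[(O)] If $p(q)$ is odd, then player~1 can force an edge $(q,q')$ with $\mu(q')<\mu(q)$.
\end{itemize}
There is one condition (E$_x$) for each node $x$. At a state of player~1, each condition may use a different edge.

\begin{example}\label{ex:two}
Let player~1 own a state $q_0$ of priority $0$ and a state $q_1$ of priority~$1$. The edges $(q_0,q_1)$, $(q_1,q_0)$ and $(q_1,q_1)$ have weights $-1$, $0$ and $1$. She wins, but only with memory. Let $o$ be the root and $y$ one of its children. Put $\mu(q_0)=o$, $\mu(q_1)=y$, $c_o(q_0)=(1,o)$ and $c_o(q_1)=(0,y)$. This is a measure. At $q_1$, the self-loop witnesses (E$_o$), and the edge to $q_0$ witnesses~(O).
\qed
\end{example}

\begin{lemma}\label{lem:sound}
Every state labeled by a measure is winning.
\end{lemma}

\begin{proof}
Fix a memoryless strategy $\pi$ of player~2. Every condition of the measure is witnessed by an edge of $G_\pi$. We prove the following claim for all nodes $x$, from the leaves upwards.

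\begin{quote}
From every $q\in\In(x)$ there is a path in $G_\pi$ that ends in $\Exit(x)$ or in a good set, and whose states, except possibly the last, lie in $\In(x)$.
\end{quote}

Let $i=\dep(x)$. In the subgraph of $G_\pi$ induced by $\In(x)$, follow a path from $q$ to a bottom strongly connected component $S$. If some state of $S$ has an edge to $\Exit(x)$, we are done. So assume that none has. Then
\begin{equation}\label{eq:closed}
\text{every successor of a state of $S$ that lies in $\In(x)\cup\Exit(x)$ is in $S$.}
\end{equation}
In particular, the edges witnessing (E$_x$) stay in $S$. They contain a simple cycle, which is good by (C2). If $S$ has a state of priority $2i$, then $S$ is a good set and we are done.

Otherwise all priorities in $S$ exceed $2i$, so every position in $S$ lies in the subtree of a child of $x$. Let $y$ be the first child whose subtree contains such a position.

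We show that $S\cap\Exit(y)=\emptyset$. By the choice of $y$, no position in $S$ is smaller than $y$. Suppose a state of $S$ has odd priority and position $y$. By (O), it has a successor with a position smaller than $y$. That successor lies in $\In(x)\cup\Exit(x)$, hence in $S$ by~\eqref{eq:closed}, a contradiction.

So $S$ contains a state of $\In(y)$. Apply the claim for $y$ to this state. We have $\In(y)\subseteq\In(x)$ and $\Exit(y)\subseteq\In(x)\cup\Exit(x)$. If the resulting path ended in $\Exit(y)$, it would lie entirely in $S$ by~\eqref{eq:closed}, which is impossible. It therefore ends in a good set, and the claim holds for~$x$.

At the root, $\In$ is the set of labeled states and $\Exit$ is empty. The lemma follows from Proposition~\ref{prop:cd}.
\qed
\end{proof}

For the converse, we cut winning pairs into pieces with fewer priorities.

\begin{lemma}\label{lem:split}
Let $(Z,X)$ be a winning pair with $Z\neq\emptyset$ and all priorities in $Z$ at least $2i+1$. Then one of the following holds:
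(a) from some state of $Z$ of priority $2i+1$, player~1 can force an edge into $X$;
(b) there is a winning pair $(Y,X)$ with $\emptyset\neq Y\subseteq Z$ and all priorities in $Y$ at least $2i+2$.
\end{lemma}

\begin{proof}
Suppose both fail. Let $Z'$ be the set of states of $Z$ of priority at least $2i+2$. By (P2), all states of $Z'$ are losing in $G[Z',X]$. So player~2 has a memoryless strategy $\pi$ on $Z'$ under which no edge goes from $Z'$ to $X$ and $Z'$ contains no good set.

Since (a) fails, we can extend $\pi$ to $Z\setminus Z'$ so that no edge goes from $Z$ to $X$. A good set reachable from $Z$ in $G[Z,X]_\pi$ must then lie in $Z$. Its least priority is even, so it lies in $Z'$, which is impossible. By Proposition~\ref{prop:cd}, this contradicts that $(Z,X)$ is a winning pair.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
Let $x$ be a node. Let $(Z,X)$ be a winning pair with $\abs Z\le\capa(x)$ and all priorities in $Z$ at least $2\dep(x)$. Suppose the states of $X$ have positions smaller than $x$, and no state outside $Z$ has a position in $T_x$.

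Then the states of $Z$ can be given positions in $T_x$, and counters at nodes of $T_x$, so that they satisfy (O) and all conditions (E$_y$) with $y\in T_x$. The counters at $x$ can be any counters provided by (C3).
\end{lemma}

\begin{proof}
Let $i=\dep(x)$; we use induction on $\ell-i$. We will have $\In(x)=Z$ and $X\subseteq\Exit(x)$, so the counters from (C3) satisfy (E$_x$). Place the set $P$ of states of $Z$ of priority $2i$ at $x$. If $i=\ell$, then $P=Z$ and we are done.

Otherwise put $X_1=X\cup P$. Applying (P1) and Lemma~\ref{lem:split} repeatedly, partition $Z\setminus P$ into nonempty sets $Y_1,\dots,Y_j$, and put $X_{t+1}=X_t\cup Y_t$. Each $Y_t$ is of one of two kinds:
\begin{itemize}
\item a single state of priority $2i+1$, from which player~1 can force an edge into $X_t$;
\item a set with all priorities at least $2i+2$, such that $(Y_t,X_t)$ is a winning pair.
\end{itemize}
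By Lemma~\ref{lem:tree}(b), the node $x$ has children $y_1<\dots<y_j$ with $\capa(y_t)\geq\abs{Y_t}$. We place $Y_t$ in $T_{y_t}$, for $t=1,\dots,j$ in turn. All states of $X_t$ then have positions smaller than $y_t$.

A set of the first kind is placed at $y_t$ itself. Its state satisfies (O) and has no counter at $y_t$. For a set of the second kind, apply the induction hypothesis to $y_t$ and $(Y_t,X_t)$.
\qed
\end{proof}

\begin{theorem}[Certificates]\label{th:cert}
For every counter system, a state is winning if and only if some measure labels it. Moreover, one measure labels all winning states. With pair counters, this measure can be chosen so that the first component of every root counter is at most the minimum initial credit of its state.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, let $Z$ be the set of winning states and give all other states the value $\top$. The pair $(Z,\emptyset)$ is winning, and the credits on $Z$ are the same in $G[Z,\emptyset]$ as in $G$. Apply Lemma~\ref{lem:complete} at the root. The last statement follows from Lemma~\ref{lem:pair}.
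\qed
\end{proof}

\section{Algorithm for Energy Parity Games}\label{sec:alg}

The algorithm starts with every state at its least position and every counter at its least value. While some labeled state $q$ violates a condition, it performs the corresponding \emph{lift}.
\begin{enumerate}
\item If $q$ violates (O), move $q$ to its next position.
\item If $q$ violates (E$_x$) and $c_x(q)$ is not maximal, replace $c_x(q)$ by its successor.
\item If $q$ violates (E$_x$) and $c_x(q)$ is maximal, move $q$ to its first position after $T_x$.
\end{enumerate}
If the required position does not exist, $\mu(q)$ becomes $\top$. When $q$ moves, it keeps its counters at the nodes that remain ancestors of its position. Its new counters start at their least values.

We write $(\mu,c)\le(\mu^*,c^*)$ if $\mu(q)\le\mu^*(q)$ for all $q$, and $c_x(q)\le c^*_x(q)$ whenever both are defined.

\begin{lemma}\label{lem:inv}
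For every measure $(\mu^*,c^*)$, the current labeling satisfies $(\mu,c)\le(\mu^*,c^*)$ throughout the algorithm.
\end{lemma}

\begin{proof}
This holds initially. Consider a lift at $q$. If $q$ moves, its kept counters are unchanged and its new counters are minimal, so only its position has to be checked. There is nothing to prove if $\mu^*(q)=\top$.

Suppose $q$ violates (O). If $\mu(q)=\mu^*(q)$, then every edge witnessing (O) in the measure also witnesses it in the current labeling. Hence $\mu(q)<\mu^*(q)$, and the next position is at most $\mu^*(q)$.

Suppose $q$ violates (E$_x$). If $\mu^*(q)$ lies after $T_x$, both possible lifts preserve the invariant. Otherwise $\mu^*(q)\in T_x$, and $c_x(q)\le c_x^*(q)$. Assume equality, and let $(q,q')$ witness (E$_x$) in the measure. There are two cases.
\begin{itemize}
\item If $q'\in\Exit(x)$ in the measure, then $q'\in\Exit(x)$ currently, because $\mu(q')\le\mu^*(q')$.
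\item Otherwise $q'\in\In(x)$ in the measure, and $c_x^*(q)$ covers $c^*_x(q')$. Currently, either $q'\in\Exit(x)$, or $q'\in\In(x)$ with $c_x(q')\le c^*_x(q')$. In the latter case $c_x(q)$ covers $c_x(q')$ by (C1).
\end{itemize}
So $(q,q')$ witnesses (E$_x$) currently. This holds for every witnessing edge, which contradicts the violation. Hence $c_x(q)<c^*_x(q)$. The lift is then of the second type, and it preserves the invariant.
\qed
\end{proof}

\begin{lemma}\label{lem:time}
Let $N=\abs T+\max_q\sum_x\abs{C_x(q)}$, where the sum ranges over the nodes for which $C_x(q)$ is defined. Suppose a counter occupies $O(d)$ words, and that least elements, successors and covering can be computed in time $O(d)$. Then the algorithm runs in time $O(d^2mN)$ and space $O(m+d^2n)$. It returns a measure that labels exactly the winning states.
\end{lemma}

\begin{proof}
The position of a state only increases. Once it leaves $T_x$, it never returns, so the counter at $x$ is never reset while in use. Each state is therefore lifted at most $N$ times. The final labeling is a measure. By Theorem~\ref{th:cert} and Lemma~\ref{lem:inv}, it labels exactly the winning states.

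The tree is not stored. A node is represented by the child indices and the capacities along its branch. Let $L=\lfloor\log_2k\rfloor$. The sequence $s(k)$ has length $2^{L+1}-1$, and its $j$th entry is $\lfloor k/2^{L-\nu}\rfloor$, where $2^\nu$ is the largest power of two dividing $j$. With tables of size $O(n)$ for $L$ and $\nu$, we can compare nodes and find the required next positions in time $O(d)$.

For each of the $O(d)$ conditions of a labeled state, we store how many outgoing edges witness it. We also keep a list of the states that violate a condition. Testing one edge against one condition takes time $O(d)$. After a lift at $q$, we recompute the counts of $q$. We update the counts of its predecessors by testing each incoming edge with the old and the new label of $q$. A lift thus costs $O(d^2)$ per edge incident to $q$. Summing over all states gives the time bound. Each label occupies $O(d^2)$ words, which gives the space bound.
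\qed
\end{proof}

\begin{theorem}[Energy Parity Games]\label{th:ep}
The winning states and the minimum initial credits of an energy parity game can be computed in time $O(d^2mn^2W\Lambda^2)$ and space $O(m+d^2n)$.
\end{theorem}

\begin{proof}
Use pair counters. By Lemma~\ref{lem:tree}(a),
\[
\abs{C_x(q)}\le\capa(x)\,W\cdot\abs{T_x}\le\capa(x)\,W\cdot n\Lambda .
\]
The capacities sum to at most $n\Lambda$, so $N=O(n^2W\Lambda^2)$. Lemma~\ref{lem:time} gives the winning states within the stated bounds.

Let $e(q)$ be the first component of the final root counter of a winning state $q$. By Theorem~\ref{th:cert} and Lemma~\ref{lem:inv}, $e(q)$ is at most the minimum initial credit. We show that credit $e(q)$ suffices.

Player~1 follows fixed edges that witness the condition (E$_x$) at the root. The play then stays among the winning states, and the energy level is always at least $e$ of the current state. If the level reaches $(n-1)W$, she switches to a strategy that wins with this credit, which exists by Proposition~\ref{prop:cd}.

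Suppose the level never reaches $(n-1)W$. Decompose the play into simple cycles by removing each cycle as soon as it closes. All these cycles are good by (C2). Since the level is bounded, only finitely many have positive weight, and all the others are even. The least priority occurring infinitely often is the least priority of infinitely many of these cycles, so it is even.
\qed
\end{proof}

\section{Application to Mean-payoff Parity Games}

In the \emph{mean-payoff parity game} with threshold $\nu$, player~1 must satisfy the parity condition and ensure that the limit inferior of the average weight is at least~$\nu$. We use the following reduction, stated with integer weights.

\begin{proposition}[{\cite[Theorem 4]{CD12}}]\label{prop:mp}
Player~1 wins the mean-payoff parity game with weights $w$ and threshold $0$ from $q$ if and only if $q$ is winning in the energy parity game with weights $w'=(n+1)w+1$.
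\end{proposition}

Applying Theorem~\ref{th:ep} to $w'$ would give a bound cubic in $n$. We save two factors of $n$ by choosing a different counter system for $w'$, expressed in terms of the original weights.

\begin{theorem}[Mean-payoff Parity Games]\label{th:mp}
The winning states of a mean-payoff parity game with threshold $0$ can be computed in time $O(d^2mnW\Lambda)$ and space $O(m+d^2n)$.
\end{theorem}

\begin{proof}
A simple cycle $\gamma$ has $w'(\gamma)=(n+1)w(\gamma)+\abs\gamma$ with $1\le\abs\gamma\le n$. So $w'(\gamma)\neq0$, and $\gamma$ is good for $w'$ exactly when $w(\gamma)\geq0$.

Let $C_x(q)=\{0,\dots,(\capa(x)-1)W\}$, and let $c$ cover $c'$ along $(q,q')$ if $c+w(q,q')\geq c'$. We check that this is a counter system for the energy parity game with weights $w'$.

Property (C1) is immediate. For (C2), a cycle along which each counter covers the next has $w(\gamma)\geq0$, so it is good for $w'$. For (C3), apply Lemma~\ref{lem:gfe} with the weights $w'$. The resulting set $H$ has no negative cycle for $w$. The function $e$ defined from $H$ and $w$ therefore satisfies~\eqref{eq:loss}, and it provides the required counters.

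By Lemma~\ref{lem:tree}(a), $N=O(nW\Lambda)$. The theorem follows from Lemma~\ref{lem:time} and Proposition~\ref{prop:mp}.
\qed
\end{proof}

The \emph{value} of a state is the largest threshold for which player~1 wins, or $-\infty$ if she cannot ensure the parity condition. A finite value is attained, and it is a fraction in $[-W,W]$ with denominator at most $n$~\cite{CHJ05}.

\begin{corollary}\label{cor:val}
The values of all states of a mean-payoff parity game can be computed in time $O(d^2mn^2W\Lambda\log(nW))$.
\end{corollary}

\begin{proof}
There are $O(n^2W)$ candidate values. We index them by their integer part and a sorted list of the $O(n^2)$ possible fractional parts, and perform a binary search. To test a threshold $\nu=a/b$, apply Theorem~\ref{th:mp} to the weights $bw-a$, whose absolute value is at most $2nW$.

Let $A$ be the winning set for $\nu$, and let $B$ be its complement. Both induce games. Player~2 cannot leave $A$, and player~1 cannot leave $B$. For a threshold above $\nu$, a winning strategy never leaves $A$, so the winners in $A$ are those of the game induced by $A$. For a threshold below $\nu$, the winners in $B$ are those of the game induced by $B$, because player~1 wins whenever player~2 moves into $A$.

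The search can therefore continue separately in $A$ and in $B$. It has $O(\log(nW))$ rounds. The games solved in one round are disjoint, so a round takes time $O(d^2mn^2W\Lambda)$.
\qed
\end{proof}

Table~\ref{tab:res} summarizes the bounds. The extra factor $n$ for energy parity games comes only from cycles of weight $0$, on which the parity condition decides whether the cycle is good. We do not know whether this factor can be removed.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem & No parity condition & $o(\log n)$ priorities\\
\hline
Energy, minimum credits & $O(mnW)$~\cite{BCDGR11} & $m\,n^{2+o(1)}W$\\
Mean payoff, winning states & $O(mnW)$~\cite{BCDGR11} & $m\,n^{1+o(1)}W$\\
Mean payoff, values & $O(mn^2W)$~\cite{CR17} & $m\,n^{2+o(1)}W\log(nW)$\\
\hline
\end{tabular}
\medskip
\caption{Value-iteration bounds without a parity condition, and the bounds proved here.}\label{tab:res}
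\end{table}

\end{document}
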